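\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fall}[2]{(#1)_{\underline{#2}}}

\title{A sharper form of Yau's number-theoretic bound and the exact range of the sharp GLY estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Yau, and Zuo recently proved Yau's conjectured bound for the number
of positive integral points in a real right simplex. Under the same
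hypotheses we prove a bound that is strictly smaller, in every dimension
$n\ge4$, whenever the intercepts are not all equal. Its correction
coefficient is optimal for each value of the smallest intercept. We
deduce the modified sharp Granville--Lin--Yau conjecture in all
dimensions, together with its exact range. The sharp GLY estimate holds
for all simplices with smallest intercept $t$ and a positive integral
point if and only if $t\ge\tau_n$, where $\tau_n$ solves an explicit
equation and lies within $3/16$ of $n(n-1)/6$. For quantum harmonic
oscillators we obtain a counting bound that is exact at the isotropic
energy levels and has the optimal remainder coefficient whenever all
frequencies are integer multiples of the lowest one. The proofs are
elementary and self-contained.
\end{abstract}

\section{Introduction}\label{sec:intro}

The states of a quantum harmonic oscillator below a given energy
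correspond to lattice points in a right simplex, as do the smooth numbers
below a given size. Two polynomial upper bounds have been proposed for
such counts, both exact when the intercepts equal a common integer.
One is the subject of Yau's number-theoretic conjecture, now a theorem
of Liu, Yau, and Zuo \cite{LiuYauZuo2026}. The other is the sharp
Granville--Lin--Yau (GLY) estimate. For $n\ge4$ it has a better second
term, but it is known to fail on part of its originally proposed range.

We prove an inequality that improves the first bound and determines the
exact range of the second.

\paragraph*{The conjectures and the main result.}
For real intercepts $a_1\ge\cdots\ge a_n>1$, put
\[
 P_n=P_n(a_1,\ldots,a_n)
 =\#\Bigl\{x\in\Z_{>0}^n:\sum_{i=1}^n\frac{x_i}{a_i}\le1\Bigr\},
 \qquad A=\prod_{i=1}^na_i.
\]
Thus $P_n>0$ exactly when $\sum_i1/a_i\le1$. We write
$u_+=\max(u,0)$ and $\fall vn=v(v-1)\cdots(v-n+1)$.

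Yau and Zhang \cite{YauZhang2006} proved that $n!P_n\le\prod_i(a_i-1)$
for $n\ge3$. The theorem of \cite{LiuYauZuo2026} states that
\begin{equation}\label{eq:yau}
 n!P_n\le g_n:=\prod_{i=1}^n(a_i-1)-(a_n-1)^n+\fall{a_n}{n}
 \qquad(n\ge3,\ P_n>0).
\end{equation}
The case $n=3$ is due to Xu and Yau \cite{XuYau1992,XuYau1996}.
The geometric counterpart of \eqref{eq:yau}, for hypersurface
singularities, has also been settled; see \cite{LiuYauZhang2026} and the
work of Fu, Yau, and Zuo described there.

Define the Stirling numbers by $\fall xn=\sum_k\mathrm s(n,k)x^k$, and let
$e_l$ be the $l$th elementary symmetric polynomial. The sharp GLY estimate
\cite{LinYau2003,WangYau2007} is the inequality $n!P_n\le f_n$, where
\begin{equation}\label{eq:gly}
 f_n:=A\left[1-\frac{n-1}2\sum_{i=1}^n\frac1{a_i}
 +\frac1{a_n}\sum_{l=1}^{n-2}\frac{\mathrm s(n,n-1-l)}{\binom{n-1}{l}}\,
 e_l\Bigl(\frac1{a_1},\ldots,\frac1{a_{n-1}}\Bigr)\right].
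\end{equation}
One has $f_3=g_3$. The estimate was first conjectured for $a_n\ge n-1$,
and this was proved for $3\le n\le6$ in
\cite{XuYau1992,XuYau1996,LinYau2002,WangYau2007}. Wang and Yau
\cite{WangYau2007} disproved it for $n=7$. Their modified conjecture
asserts that there is an integer $\alpha(n)$ such that the estimate holds
whenever $a_n\ge\alpha(n)$. We know of no earlier proof of this in
general dimension.

Our bound involves the function
\begin{equation}\label{eq:K}
 K_n(t):=t-n\sum_{k\ge1}\Bigl(1-\frac kt\Bigr)_+^{n-1},\qquad t>0.
\end{equation}
Let $z$ be the mean of $1/a_1,\ldots,1/a_{n-1}$, and set
\begin{equation}\label{eq:U}
 U_n:=A\left[1-\Bigl(\frac1{a_n}-z\Bigr)K_n(a_n)\right]
 \prod_{j=1}^{n-1}(1-jz).
\end{equation}
If all intercepts equal $t$, then $U_n=f_n=g_n=\fall tn$.

\begin{maintheorem}
Let $n\ge3$, and suppose that the real intercepts
$a_1\ge\cdots\ge a_n>1$ satisfy $P_n>0$. Then
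\begin{equation}\label{eq:main}
 n!P_n\le U_n,
\end{equation}
with equality exactly when all intercepts equal one integer. If $n\ge4$
and the intercepts are not all equal, then $U_n<g_n$. There is no value
$t>1$ of the smallest intercept for which \eqref{eq:main} remains true
with $K_n(t)$ replaced by a larger number.
\end{maintheorem}

The gain can be exponential in the dimension. For the intercepts
$(L,\ldots,L,2)$ with $L\to\infty$, the ratio $U_n/(n!P_n)$ tends to $1$,
while $g_n/(n!P_n)$ tends to $2^{n-1}/n$. A small example is
$(7,7,7/2,7/2)$, where
\[
 4!P_4=72,\qquad U_4\approx107.9,\qquad f_4\approx152.8,\qquad g_4=192.5.
\]

Because $K_n(t)$ is optimal for every $t$, the main theorem locates the
exact point at which the sharp GLY estimate begins to hold.

\begin{theorem}\label{thm:gly}
Let $n\ge3$. The equation $K_n(\tau)=(n-1)/2$ has a unique positive root
$\tau_n$, and
\begin{equation}\label{eq:tau}
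 \frac{n(n-1)}6-\frac3{16}<\tau_n\le\frac{n(n-1)}6.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $a_n\ge\tau_n$, and that $P_n>0$ or $a_n\ge n-1$.
Then $n!P_n\le f_n$, with equality exactly when all intercepts equal one
integer. If $n\ge4$ and the intercepts are not all equal, then $U_n<f_n$.
\item If $1<t<\tau_n$, then $P_n>0$ and $n!P_n>f_n$ for the intercepts
$(L,\ldots,L,t)$ and all sufficiently large $L$.
\item The modified GLY conjecture is true, and the least integer for
which it holds is
\[
 \alpha(n)=\max\left\{n-1,\ \left\lceil\frac{n(n-1)}6\right\rceil\right\}.
\]
\end{enumerate}
\end{theorem}

In particular, the original range $a_n\ge n-1$ is correct for
$3\le n\le6$ and incorrect for every $n\ge7$.

The slices of the simplex are estimated by a family of product bounds.
For weights $0<w_1\le\cdots\le w_n$ and $1\le k\le n$, put
\[
 Q_k(s)=\#\Bigl\{x\in\Z_{\ge0}^k:\sum_{i=1}^kw_ix_i\le s\Bigr\}.
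\]

\begin{theorem}\label{thm:blocks}
Let $n\ge1$. Partition $\{1,\ldots,n\}$ into blocks of consecutive
indices, and let $v_j$ be the mean of the weights in the block containing
$j$. Then
\begin{equation}\label{eq:blocks}
 n!\,w_1\cdots w_n\,Q_n(s)\le\prod_{j=1}^n(s+jv_j),\qquad s\ge0.
\end{equation}
For a single block, the inequality is strict unless all weights are equal.
\end{theorem}

When all blocks are singletons, \eqref{eq:blocks} is an estimate of
Haji-Ali, Harbrecht, Peters, and Siebenmorgen \cite{HajiAli2018}. That
case is also the specialization to right simplices of the
Betke--Henk--Wills inequality, recently proved by Wang and Xue
\cite{WangXue2026}. Bounds that involve only the product and the mean of
the weights go back to Beged-Dov \cite{BegedDov1972} and Lambe
\cite{Lambe1974,Lambe1977}, and we claim no priority for the case of a
single block.

In dimension three, $U_3$ alone can exceed $g_3$. However, the minimum of
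$U_3$ and the bounds of Theorem~\ref{thm:blocks} is strictly below $g_3$
for unequal intercepts (Proposition~\ref{prop:three}). Thus
\eqref{eq:yau} is improved in every dimension $n\ge3$.

\paragraph*{Spectral applications.}
Let $0<\omega_1\le\cdots\le\omega_n$ and $E_0=\frac12\sum_i\omega_i$. The
operator $\frac12\sum_i(-\partial_i^2+\omega_i^2x_i^2)$ on $L^2(\R^n)$ has
eigenvalues $E_0+\sum_i\omega_i\ell_i$, indexed by
$\ell\in\Z_{\ge0}^n$. Let $\mathcal N(E)$ count those that are at most
$E$, with multiplicity.

\begin{corollary}\label{cor:spectral}
Let $n\ge3$ and $E\ge E_0$. Put $T=E+E_0$, and let $\mu$ be the mean of
$\omega_1,\ldots,\omega_{n-1}$. Then
\[
 \mathcal N(E)\le
 \frac{T-(\omega_n-\mu)K_n(T/\omega_n)}{n!\prod_i\omega_i}
 \prod_{j=1}^{n-1}(T-j\mu).
\]
Equality holds exactly when the frequencies are equal and $E$ is an
eigenvalue.
\end{corollary}

For fixed frequencies and large $E$, a variant of
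Theorem~\ref{thm:blocks} gives the best second term.

\begin{theorem}\label{thm:remainder}
Let $n\ge2$ and $v=\bigl(2E_0+5\omega_1-4\omega_n\bigr)_+/(n+1)$. For
$E\ge E_0$,
\begin{equation}\label{eq:remainder}
 \mathcal N(E)\le\frac1{n!\prod_i\omega_i}
 \prod_{j=1}^n\left(E+\frac{\omega_1}2+\Bigl(j-\frac{n+1}2\Bigr)v\right).
\end{equation}
For equal frequencies, equality holds at every eigenvalue. If each
$\omega_i$ is an integer multiple of $\omega_1$, the two sides differ by
$O(E^{n-2})$ as $E\to\infty$ through the eigenvalues.
\end{theorem}

The coefficient of $E^{n-1}$ in \eqref{eq:remainder} is
$\omega_1/(2(n-1)!\prod_i\omega_i)$. For unequal frequencies it is smaller
than the coefficient obtained from \eqref{eq:yau} in
\cite{LiuYauZuo2026}. The weaker inequality with $v$ replaced by $0$
follows from the familiar convexity argument that gives the phase-space
bound there. The role of $v$ is to retain exactness in the isotropic case.

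\paragraph*{Idea of the proof and organization.}
We slice along the shortest axis, as in
\cite{XuYau1992,XuYau1996,YauZhang2006}, and stop at the last slice that
contains a positive integer point, as in \cite{LiuYauZuo2026}. The main
theorem is not itself proved by induction. Instead,
Theorem~\ref{thm:blocks} replaces the first $n-1$ weights by their mean,
which leaves a sum depending on two real parameters. Each term of that
sum is at most a difference of consecutive values of one explicit
function, so the sum telescopes.

Section~\ref{sec:oscillators} derives the spectral statements.
Sections~\ref{sec:slicing}--\ref{sec:proof} prove
Theorem~\ref{thm:blocks} and the main theorem, and Section~\ref{sec:gly}
proves Theorem~\ref{thm:gly}. Section~\ref{sec:consequences} records two
further consequences. The estimates for $K_n$ and the comparison with
$g_n$ are proved in the appendices.

\section{Quantum harmonic oscillators}\label{sec:oscillators}

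\subsection{Eigenvalue counts}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Adding one to each $\ell_i$ shows that
$\mathcal N(E)=P_n(T/\omega_1,\ldots,T/\omega_n)$. Since
$T\ge\sum_i\omega_i$, the main theorem applies, with $z=\mu/T$ and
$A=T^n/\prod_i\omega_i$. Equality means that all frequencies have a
common value $\omega$ and $T/\omega$ is an integer, in which case $E$ is
an eigenvalue.
\end{proof}

\subsection{The optimal remainder coefficient}

The next proof uses Lemmas~\ref{lem:telescoping}
and~\ref{lem:difference} below.

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
Take $w_i=\omega_i$, so that $\mathcal N(E)=Q_n(E-E_0)$. Put
\[
 \delta=\omega_n-\omega_1,\qquad
 c_k=\omega_1+\sum_{i=1}^k\omega_i,\qquad
 \nu_k=\frac{(c_k-4\delta)_+}{k+1},
\]
and define
\[
 C_k(y)=\prod_{j=1}^k\left(y+\Bigl(j-\frac{k+1}2\Bigr)\nu_k\right).
\]
We show by induction on $k$ that
$k!\,\omega_1\cdots\omega_kQ_k(s)\le C_k(s+c_k/2)$ for $s\ge0$. The case
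$k=n$ is \eqref{eq:remainder}, and the case $k=1$ reads
$\omega_1Q_1(s)\le s+\omega_1$.

Let $k\ge2$, $w=\omega_k$, $s\ge0$, and $y=s+c_{k-1}/2$, so that
$y+w/2=s+c_k/2$. If $\nu_k=0$, then $\nu_{k-1}=0$, and convexity of
$r\mapsto r_+^{k-1}$ gives
\[
 kw\,y^{k-1}\le(y+w/2)^k-(y-w/2)_+^k.
\]
Lemma~\ref{lem:telescoping} completes the step in this case.

Suppose that $\nu=\nu_k>0$. Since $(k+1)w-k\delta\le c_k\le(k+1)w$, we
have $\nu\le w$ and
\[
 y-\frac w2-\frac{k-1}2\nu=s+2\delta+\nu-w
 \ge s+\frac{k-2}{k+1}\delta\ge0.
\]
Hence no root of $C_k$ exceeds $y-w/2$. It follows that
$C_k(y-w/2)\ge0$ and that $C_k'$ is convex on $[y-w/2,y+w/2]$. The mean of
a convex function does not increase when its interval is shrunk about the
center. With $w'=\min\{w,(k+1)\nu\}$, we therefore have
\[
 \frac{C_k(y+w/2)-C_k(y-w/2)}{w}
 \ge\frac{C_k(y+w'/2)-C_k(y-w'/2)}{w'}\ge kC_{k-1}(y).
\]
The second inequality is Lemma~\ref{lem:difference}(i) for the pair
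$(\nu,w')$ at the point $y+w'/2-(k+1)\nu/2$; note that
$\nu-(w'-\nu)/k=\nu_{k-1}$. Lemma~\ref{lem:telescoping} again completes
the step.

For equal frequencies $\omega$ we have $v=\omega$, and both sides of
\eqref{eq:remainder} equal $\binom{M+n}n$ at $E=E_0+M\omega$. For the last
assertion, scale so that $\omega_1=1$ and all $\omega_i$ are integers.
Near $x=1$,
\[
 \sum_{M\ge0}Q_n(M)x^M=\frac1{(1-x)^2\prod_{i\ge2}(1-x^{\omega_i})}
 =\frac1{\prod_i\omega_i}
 \left[\frac1{(1-x)^{n+1}}+\frac{E_0-n/2}{(1-x)^n}+\cdots\right].
\]
All other poles are roots of unity and have order at most $n-1$. Partial
fractions give
$n!\prod_i\omega_i\cdot\mathcal N(E)=E^n+\frac n2E^{n-1}+O(E^{n-2})$ for
$E=E_0+M$. The product in \eqref{eq:remainder} has the same two leading
terms.
\end{proof}

\section{Slicing and averaged weights}\label{sec:slicing}

We prove Theorem~\ref{thm:blocks} by removing the largest weight. An
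induction of the same shape, with a geometric mean, is used for Riesz
means by Leng, Lu, Tong, and Zhu \cite{Leng2026}.

\begin{lemma}\label{lem:telescoping}
Let $k\ge2$ and $w=w_k$. Suppose that
$(k-1)!\,w_1\cdots w_{k-1}Q_{k-1}\le G$ on $[0,\infty)$ and that
\[
 kwG(s)\le F(s)-F(s-w)\quad(s\ge w),\qquad
 kwG(s)\le F(s)\quad(0\le s<w).
\]
Then $k!\,w_1\cdots w_kQ_k\le F$ on $[0,\infty)$. The conclusion is strict
if the second displayed inequality is always strict.
\end{lemma}

\begin{proof}
We have $Q_k(s)=\sum_{0\le i\le s/w}Q_{k-1}(s-iw)$. Apply the second
inequality to the last term and the first inequality to the others.
\end{proof}

Write $F_{k,v}(s)=\prod_{j=1}^k(s+jv)$.

\begin{lemma}\label{lem:difference}
Let $k\ge2$ and $0<v\le w$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s\ge w-v$, then
\[
 F_{k,v}(s)-F_{k,v}(s-w)\ge kw\,F_{k-1,\,v-(w-v)/k}(s).
\]
\item If $u=v-(w-v)/(k-1)$ is positive, then
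$kwF_{k-1,u}(s)\le F_{k,v}(s)$ for all $s\ge0$. The inequality is strict
when $w>v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), change the factors of $F_{k,v}(s-w)$ into those of $F_{k,v}(s)$
one at a time:
\begin{align*}
 F_{k,v}(s)-F_{k,v}(s-w)
 &=w\sum_{i=1}^k\prod_{j<i}(s+jv)\prod_{j>i}(s-w+jv)\\
 &=w\sum_{i=1}^k\prod_{j=1}^{k-1}
   \bigl(s+jv-(w-v)\mathbf 1_{\{i\le j\}}\bigr).
\end{align*}
In the last line, the $j$th factor is a positive nondecreasing function
of $i$, with mean $s+jv-(w-v)j/k$. By repeated use of Chebyshev's sum
inequality, the mean of the product is at least the product of the means.

For (ii), fix $s\ge0$ and put
\[
 \Theta(x)=k(v+x)\prod_{j=1}^{k-1}\Bigl(s+jv-\frac{jx}{k-1}\Bigr),
 \qquad0\le x\le w-v.
\]
All factors are positive, and we must bound $\Theta(w-v)$. If $x\le s$,
apply (i) with $v+x$ in place of $w$. Since $F_{k,v}(s-v-x)\ge0$, this
gives $\Theta(x)\le F_{k,v}(s)$, strictly when $x>0$. If $x>s$, then
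\[
 \frac{\Theta'(x)}{\Theta(x)}
 \le\frac1{v+x}-\frac1{k-1}\sum_{j=1}^{k-1}\frac j{s+jv}
 \le\frac1{v+x}-\frac1{v+s}<0.
\]
Thus $\Theta(x)<\Theta(s)\le F_{k,v}(s)$ in this range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The case $n=1$ is $w_1Q_1(s)\le s+w_1$. Let $n\ge2$, let the last block be
$\{p+1,\ldots,n\}$, and put $v=v_n$ and $w=w_n$. The right side of
\eqref{eq:blocks} is $r(s)F_{n,v}(s)$, where
\[
 r(s)=\prod_{j\le p}\frac{s+jv_j}{s+jv}.
\]
Since $v_j\le v$, the function $r$ is positive and nondecreasing on
$[0,\infty)$.

Put $b_j=v$ for $j\le p$. For $p<j<n$, let $b_j$ be the mean of
$w_{p+1},\ldots,w_{n-1}$. The sequence $b_1,\ldots,b_{n-1}$ is positive
and nonincreasing, and its mean is $u=v-(w-v)/(n-1)$. As $j/(s+ju)$ is
nondecreasing in $j$, Chebyshev's inequality gives
\[
 \sum_{j=1}^{n-1}\log\frac{s+jb_j}{s+ju}
 \le\sum_{j=1}^{n-1}\frac{j(b_j-u)}{s+ju}\le0.
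\]
Delete the index $n$ from the partition and apply the induction
hypothesis:
\[
 (n-1)!\,w_1\cdots w_{n-1}Q_{n-1}(s)
 \le r(s)\prod_{j=1}^{n-1}(s+jb_j)\le r(s)F_{n-1,u}(s).
\]
We use Lemma~\ref{lem:telescoping} with $G=rF_{n-1,u}$ and $F=rF_{n,v}$.
Its first displayed hypothesis follows from
Lemma~\ref{lem:difference}(i), because $u\le v-(w-v)/n$ and
$r(s-w)\le r(s)$. Its second follows from
Lemma~\ref{lem:difference}(ii). For a single block with unequal weights
we have $w>v$, so the conclusion is strict.
\end{proof}

Translation by $(1,\ldots,1)$ puts the single-block case in the form we
need.

\begin{corollary}\label{cor:mean}
Let $y_1,\ldots,y_k>0$ have mean $m$, and let $s\ge km$. Then
\[
 k!\,y_1\cdots y_k\,
 \#\Bigl\{x\in\Z_{>0}^k:\sum_iy_ix_i\le s\Bigr\}
 \le\prod_{j=0}^{k-1}(s-jm).
\]
The inequality is strict unless all $y_i$ are equal.
\end{corollary}

\section{The correction function and the one-slice inequality}
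\label{sec:scalar}

From now on $n\ge3$ and $d=n-1$.

\subsection{The correction function}

\begin{lemma}\label{lem:K}
The function $K_n$ is continuous and strictly increasing on $(0,\infty)$,
and $K_n\le n/2$. It takes the value $(n-1)/2$ at a unique point $\tau_n$.
This point satisfies \eqref{eq:tau} and $\tau_n\ge n-2$.
\end{lemma}

The proof integrates two explicit identities, in degrees three and four;
see Appendix~\ref{app:K}. The next lemma shows where $K_n$ comes from. It
concerns long, thin simplices, the shape of the counterexample in
\cite{WangYau2007}.

\begin{lemma}\label{lem:thin}
Fix $t>1$ and take the intercepts $(L,\ldots,L,t)$. As $L\to\infty$,
\[
 \frac{n!P_n}{L^d}\to t-K_n(t)>0,\qquad
 \frac{f_n}{L^d}\to t-\frac d2,\qquad
 \frac{g_n}{L^d}\to t-1.
\]
\end{lemma}

\begin{proof}
Counting by the last coordinate gives
$P_n=\sum_{1\le k<t}\binom{\lfloor L(1-k/t)\rfloor}{d}$, which yields the
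first limit. The other two are read from \eqref{eq:gly} and
\eqref{eq:yau}.
\end{proof}

\subsection{The one-slice inequality}

For $s>0$, put
\[
 \beta(s)=1-\frac{K_n(s)}s=\frac n{s^n}\sum_{k\ge1}(s-k)_+^d\ge0.
\]
Separating the first term of the sum gives
\begin{equation}\label{eq:beta}
 (s+1)^n\beta(s+1)=s^n\beta(s)+ns^d.
\end{equation}

\begin{proposition}\label{prop:slice}
Let $0<m\le1$, and define
\[
 F(s)=\prod_{j=0}^d(s-jm),\qquad
 \Phi(s)=F(s)\bigl(m+(1-m)\beta(s)\bigr).
\]
For $s\ge dm$, one has $\Phi(s)\ge0$ and
\begin{equation}\label{eq:slice}
 n\prod_{j=0}^{d-1}(s-jm)\le\Phi(s+1)-\Phi(s).
\end{equation}
The inequality \eqref{eq:slice} is strict if $m<1$.
\end{proposition}

\begin{proof}
Both factors of $\Phi(s)$ are nonnegative. The function
$q(u)=(F(s+u)-F(s))/u$ is a monic polynomial in $u$ of degree $d\ge2$
with nonnegative coefficients. Hence it is strictly convex on $[0,1]$.
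The left side of \eqref{eq:slice} equals $q(m)$, and
\begin{equation}\label{eq:chord}
 q(m)\le mq(1)+(1-m)q(0)=m\bigl(F(s+1)-F(s)\bigr)+(1-m)F'(s),
\end{equation}
strictly if $m<1$. It therefore suffices to prove
\begin{equation}\label{eq:derivative}
 F'(s)+\beta(s)F(s)\le\beta(s+1)F(s+1).
\end{equation}

By continuity we may assume $s>dm$. For $p=(p_0,\ldots,p_d)$, put
\[
 \Lambda(p)=\sum_{i=0}^dp_i\prod_{j\ne i}(1-p_j)
 +\beta(s)\prod_{j=0}^d(1-p_j).
\]
At the point $p_j=1/(s+1-jm)$, this is the left side of
\eqref{eq:derivative} divided by $F(s+1)$. That point lies in the cube
$[1/(s+1),1)^n$. Throughout the cube $p_j/(1-p_j)\ge1/s$, while
$1-\beta(s)\le n/(2s)\le d/s$ by Lemma~\ref{lem:K}. Consequently
\[
 \frac{\partial\Lambda}{\partial p_i}
 =\left(1-\beta(s)-\sum_{j\ne i}\frac{p_j}{1-p_j}\right)
  \prod_{j\ne i}(1-p_j)\le0.
\]
So $\Lambda$ is largest when every $p_j$ equals $1/(s+1)$. Its value there
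is $(ns^d+s^n\beta(s))/(s+1)^n$, which is $\beta(s+1)$ by
\eqref{eq:beta}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Here, in Section~\ref{sec:gly}, and in Appendices~\ref{app:yau}
and~\ref{app:three}, we write
\begin{equation}\label{eq:notation}
 t=a_n,\qquad w=\frac1t,\qquad y_i=\frac t{a_i}\quad(1\le i\le d),
 \qquad m=\frac1d\sum_{i=1}^dy_i=tz.
\end{equation}
Then $0<y_1\le\cdots\le y_d\le1$, and $m=1$ exactly when all intercepts
are equal. The condition $P_n>0$ reads $t\ge1+dm$, or $dz+w\le1$.

The comparison with Yau's polynomial involves no lattice points.

\begin{proposition}\label{prop:yau}
Let $n\ge4$, $dz+w\le1$, and $m<1$. Then
\[
 U_n<A(1-w)\prod_{j=2}^d(1-jz)\le g_n.
\]
\end{proposition}

The first inequality rests on a lower bound for $K_n$, and the second on
writing $g_n$ as an average. The details are in Appendix~\ref{app:yau}.

\begin{proof}[Proof of the main theorem]
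The positive integer points with $x_n=k$ are given by
$\sum_{i\le d}y_ix_i\le t-k$. Such points exist exactly for
$1\le k\le M$, where $M=\lfloor t-dm\rfloor\ge1$. By
Corollary~\ref{cor:mean} and Proposition~\ref{prop:slice},
\[
 n!\,y_1\cdots y_d\,P_n
 \le n\sum_{k=1}^M\prod_{j=0}^{d-1}(t-k-jm)
 \le\Phi(t)-\Phi(t-M)\le\Phi(t).
\]
Now $y_1\cdots y_d=t^n/A$ and
\[
 \Phi(t)=t^n\bigl(1-(w-z)K_n(t)\bigr)\prod_{j=1}^d(1-jz).
\]
This proves \eqref{eq:main}, with strict inequality if $m<1$. If $m=1$,
then $t\ge n$, $U_n=\fall tn$, and $n!P_n=\fall{\lfloor t\rfloor}n$. These
agree exactly when $t$ is an integer.

The inequality $U_n<g_n$ is Proposition~\ref{prop:yau}. Finally, fix
$t>1$ and replace $K_n(t)$ in \eqref{eq:U} by a number $\kappa$. For the
intercepts $(L,\ldots,L,t)$, the resulting expression divided by $L^d$
tends to $t-\kappa$. By Lemma~\ref{lem:thin}, it can bound $n!P_n$ for all
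large $L$ only if $\kappa\le K_n(t)$.
\end{proof}

For $n=3$, we have $P_3=Q_3(t-1-2m)$ with the weights $(y_1,y_2,1)$. Let
$U_3'$ and $U_3''$ be the upper bounds for $3!P_3$ that
Theorem~\ref{thm:blocks} gives for the partitions $\{1,2,3\}$ and
$\{1,2\}\cup\{3\}$.

\begin{proposition}\label{prop:three}
If $P_3>0$ and $m<1$, then
$3!P_3\le\min\{U_3,U_3',U_3''\}<g_3=f_3$.
\end{proposition}

Each of the three differences factors; see Appendix~\ref{app:three}.

\section{The exact range of the sharp GLY estimate}\label{sec:gly}

We first show that averaging $1/a_1,\ldots,1/a_d$ does not increase
$f_n/A$, and then compare the result with $U_n/A$. Put
\[
 \phi_r(x)=\prod_{j=1}^r(1-jx),\qquad
 \rho(x)=\sum_{k=1}^dk\bigl(1-\phi_{k-1}(x)\bigr),
\]
with $\phi_0=1$. Summing $\phi_{k-1}-\phi_k=kx\phi_{k-1}$ gives
\begin{equation}\label{eq:phi}
 1-\phi_r(x)=x\sum_{k=1}^rk\phi_{k-1}(x),\qquad
 x\rho(x)=\phi_d(x)-1+\binom n2x.
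\end{equation}

\begin{lemma}\label{lem:symmetrize}
If $t\ge n-2$, then
\[
 \frac{f_n}A\ge\phi_d(z)+(w-z)\Bigl(\rho(z)-\frac d2\Bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gly},
$f_n/A=1-\frac d2(w+dz)+wR(1/a_1,\ldots,1/a_d)$, where
\[
 R(x_1,\ldots,x_d)=\sum_{l=1}^{d-1}\mathrm s(n,n-1-l)\,
 \frac{e_l(x_1,\ldots,x_d)}{\binom dl}.
\]
Since $\phi_d(x)=\sum_{i=0}^d\mathrm s(n,n-i)x^i$, the second identity in
\eqref{eq:phi} shows that $R(x,\ldots,x)=\rho(x)$. A symmetric polynomial
that is affine in each variable is determined by its values on the
diagonal. Hence
\[
 R(x_1,\ldots,x_d)=\sum_{k=1}^dk\left(1-\frac1{d!}\sum_{\sigma\in S_d}
 \prod_{j=1}^{k-1}(1-jx_{\sigma(j)})\right).
\]
On $[0,w]^d$, every factor $1-jx_{\sigma(j)}$ is nonnegative, because
$j\le n-2\le t$. Thus $\partial_i\partial_jR\le0$ there for $i\ne j$.

Replacing $x_i$ and $x_j$ by their average changes $R$ by
$\frac14(x_i-x_j)^2\,\partial_i\partial_jR\le0$. Among the minimizers of
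$R$ on $\{x\in[0,w]^d:\sum_ix_i=dz\}$, one with least $\sum_ix_i^2$ must
therefore have equal coordinates. So $R\ge\rho(z)$ on this set, and
\[
 \frac{f_n}A\ge1-\frac d2(w+dz)+z\rho(z)+(w-z)\rho(z).
\]
Substituting the value of $z\rho(z)$ from \eqref{eq:phi} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:gly}
Let $n\ge4$, $t\ge\tau_n$, and $z\le1/d$. Then $U_n\ge0$ and
\[
 f_n-U_n\ge2Az(w-z).
\]
\end{proposition}

\begin{proof}
All functions $\phi_r$ and $\rho$ are evaluated at $z$, so
$1=\phi_0\ge\cdots\ge\phi_d\ge0$. In particular,
$U_n=A\phi_d\cdot(m+(1-m)\beta(t))\ge0$. Lemma~\ref{lem:K} gives
$t\ge n-2$ and $K_n(t)\ge d/2$. By Lemma~\ref{lem:symmetrize},
\[
 \frac{f_n-U_n}A\ge(w-z)\Bigl(\rho-\frac d2+K_n(t)\phi_d\Bigr)
 \ge(w-z)\Bigl(\rho-\frac d2(1-\phi_d)\Bigr).
\]
Since $d\ge3$, the first identity in \eqref{eq:phi} gives
\[
 1-\phi_{d-1}\ge\binom d2z\phi_{d-1}\ge dz\phi_{d-1}=\phi_{d-1}-\phi_d.
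\]
Thus $1-\phi_d\le2(1-\phi_{d-1})$. Keeping only the terms $k=2$ and $k=d$
of $\rho$, we obtain
\[
 \rho\ge2z+d(1-\phi_{d-1})\ge2z+\frac d2(1-\phi_d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gly}]
The statements about $\tau_n$ are in Lemma~\ref{lem:K}.

For (i), either hypothesis implies $z\le1/d$. If all intercepts are equal,
then $t\ge n-1$ and $n!P_n=\fall{\lfloor t\rfloor}n\le\fall tn=f_n$, with
equality exactly for integer $t$. Suppose that they are not all equal, so
$z<w$. If $n\ge4$, Proposition~\ref{prop:gly} gives $0\le U_n<f_n$. Also
$n!P_n\le U_n$, by the main theorem if $P_n>0$ and trivially otherwise.
If $n=3$ and $P_3>0$, apply Proposition~\ref{prop:three}. If $n=3$ and
$P_3=0$, then $z<w\le1/2$ and $f_3=A(1-w)(1-2z)>0$.

For (ii), we have $K_n(t)<d/2$, and Lemma~\ref{lem:thin} applies.

For (iii), part (i) gives the estimate whenever
$a_n\ge\max\{n-1,\tau_n\}$. No smaller threshold works. Indeed, (ii)
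excludes thresholds below $\tau_n$, and equal intercepts
$t\in(n-2,n-1)$ give $f_n=\fall tn<0$. Finally, $n(n-1)/6$ is a multiple
of $1/3$, so \eqref{eq:tau} implies
$\lceil\tau_n\rceil=\lceil n(n-1)/6\rceil$.
\end{proof}

\section{Arithmetic and geometric consequences}\label{sec:consequences}

\subsection{Smooth numbers}
Let $X\ge1$ and $y\ge5$, and let $q_1<\cdots<q_k$ be the primes up to $y$.
Write $\Psi(X,y)$ for the number of positive integers up to $X$ with no
other prime factor. Put $T=\log(Xq_1\cdots q_k)$, and let $\lambda$ be the
mean of $\log q_1,\ldots,\log q_{k-1}$.

\begin{corollary}
With this notation,
\[
 \Psi(X,y)<
 \frac{T-(\log q_k-\lambda)K_k(T/\log q_k)}{k!\prod_i\log q_i}
 \prod_{j=1}^{k-1}(T-j\lambda).
\]
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:spectral} with $\omega_i=\log q_i$ and
$E=E_0+\log X$. By unique factorization, $\mathcal N(E)=\Psi(X,y)$.
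\end{proof}

For $y\ge7$, this bound is strictly smaller than the one derived from
\eqref{eq:yau} in \cite{LiuYauZuo2026}.

\subsection{Simplices of fixed volume}
Leng, Lu, Tong, and Zhu \cite{Leng2026} showed that, at fixed volume and
half-integer thresholds, equal weights maximize the first Riesz mean. The
count itself has the following analogous property.

\begin{corollary}
Suppose that $P_n>0$, and let $H$ and $\gamma$ be the harmonic and
geometric means of the intercepts. Then
\[
 P_n\le\Bigl(\frac\gamma H\Bigr)^n\binom Hn\le\binom\gamma n.
\]
In particular, for each integer $N\ge n$, the intercepts $(N,\ldots,N)$
uniquely maximize $P_n$ among right simplices of volume $N^n/n!$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:mean}, with weights $1/a_i$ and $s=1$, gives
$n!P_n\le\gamma^n\prod_{j=0}^{n-1}(1-j/H)$. This is strict for unequal
intercepts. Now use $\gamma\ge H\ge n$.
\end{proof}

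\appendix
\section*{Appendices}
The appendices prove Lemma~\ref{lem:K} and
Propositions~\ref{prop:yau} and~\ref{prop:three}.

\section{Power sums and the threshold}\label{app:K}

We pass from one degree to the next by integration. A similar induction
on the degree proves the power-sum inequality in \cite{LiuYauZuo2026},
which extends one in \cite{YauZhang2006}.

\begin{proof}[Proof of Lemma~\ref{lem:K}]
The function $u\mapsto(1-u/t)_+^{n-1}$ is convex, and its integral over
$[0,\infty)$ is $t/n$. The trapezoid rule gives
$t/n\le\frac12+\sum_{k\ge1}(1-k/t)_+^{n-1}$, that is, $K_n(t)\le n/2$.

For $n\ge3$, the function $K_n$ is continuously differentiable, and
\[
 t^nK_n'(t)=D_n(t):=t^n-n(n-1)\sum_{k\ge1}k(t-k)_+^{n-2}.
\]
With $N=\lfloor t\rfloor$, summation gives
$D_3(t)=t^3-N(N+1)(3t-2N-1)$. This is positive if $N=0$. If $N\ge1$, the
three factors are nonnegative, are not all equal, and have mean $t$, so
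again $D_3(t)>0$. Since $D_{n+1}(t)=(n+1)\int_0^tD_n$, every $D_n$ is
positive on $(0,\infty)$. Hence $K_n$ is strictly increasing.

We have $K_3(1)=1$, so $\tau_3=1$ has the stated properties. For $n\ge4$,
put $c=n(n-1)/6$ and
\[
 r_n(t)=t^n-\frac n2t^{n-1}+\frac{n(n-1)}{12}t^{n-2}
 -n\sum_{k\ge1}(t-k)_+^{n-1}.
\]
Then
\begin{equation}\label{eq:threshold}
 2t\Bigl(K_n(t)-\frac{n-1}2\Bigr)=t-c+\frac{2r_n(t)}{t^{n-2}}.
\end{equation}
The polynomial $b(x)=x^2(x-1)^2$ satisfies $b(x+1)-b(x)=4x^3$. Therefore
$r_4(t)=b(t-\lfloor t\rfloor)\in[0,1/16]$. Since
$r_{n+1}(t)=(n+1)\int_0^tr_n$, induction gives
\[
 0\le r_n(t)\le\frac1{16}\binom n4t^{n-4}.
\]
For $t\ge c-1/3=(n-2)(n+1)/6$, it follows that
\[
 0\le\frac{2r_n(t)}{t^{n-2}}
 \le\frac3{16}\cdot\frac{n(n-1)(n-3)}{(n+1)^2(n-2)}<\frac3{16}.
\]
So \eqref{eq:threshold} is negative at $t=c-3/16$ and nonnegative at
$t=c$. This proves that $\tau_n$ exists and satisfies \eqref{eq:tau}.
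Finally, $\tau_4=2$ because $r_4(2)=0$, and for $n\ge5$ we have
$\tau_n>(n-2)(n+1)/6\ge n-2$.
\end{proof}

\section{Comparison with Yau's polynomial}\label{app:yau}

\begin{proof}[Proof of Proposition~\ref{prop:yau}]
Put $\chi(x)=\prod_{j=2}^d(1-jx)$. We have $d\ge3$ and
$z\le(1-w)/d$, so $\chi(z)>0$.

\emph{The first inequality.} By \eqref{eq:U},
\[
 A(1-w)\chi(z)-U_n=A\chi(z)(w-z)\bigl((1-z)K_n(t)-1\bigr).
\]
We must show that $(1-z)K_n(t)>1$. First let $t=1+u$ with $0<u\le1$. Then
$u/t\le1/2$ and $4u\le t^2$, so
\[
 K_n(t)=t-n\Bigl(\frac ut\Bigr)^{n-1}
 \ge t-4\Bigl(\frac ut\Bigr)^3\ge t-\frac{u^2}t=\frac{1+2u}t.
\]
Also $1-z\ge1-u/(3t)=(3+2u)/(3t)$. The claim follows from
$(1+2u)(3+2u)>3(1+u)^2$. For $t\ge2$, use $K_n(t)\ge K_n(2)\ge3/2$ and
$z<1/3$.

\emph{The second inequality.} Let $X$ be a sum of independent Bernoulli
variables with means $y_1,\ldots,y_d$, and put
$\eta=\mathbb P(X=d)=y_1\cdots y_d$. Then $\mathbb E(wX)=dz$ and
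$\mathbb E(1-w)^X=\prod_{i\le d}(1-1/a_i)$. Formula \eqref{eq:yau} becomes
\[
 \frac{g_n}{A(1-w)}
 =\prod_{i=1}^d\Bigl(1-\frac1{a_i}\Bigr)-\eta(1-w)^d+\eta\chi(w)
 =\mathbb E\psi(X),
\]
where $\psi(k)=(1-w)^k$ for $0\le k<d$ and $\psi(d)=\chi(w)$. We must show
that $\mathbb E\psi(X)\ge\chi(z)$.

Suppose that $t\ge d$. Then $w\le1/3$, so $-\log(1-w)\le3w/2$. Since
$\frac1d\sum_{j=2}^dj\ge5/3$,
\[
 \chi(kw/d)\le e^{-5kw/3}\le(1-w)^k\qquad(0\le k<d).
\]
Thus $\psi(k)\ge\chi(kw/d)$ for $0\le k\le d$. The polynomial $\chi$ is
convex on $[0,1/d]$, and Jensen's inequality gives
$\mathbb E\psi(X)\ge\chi(z)$.

Suppose now that $1<t<d$. Since $\chi(z)\le1-dz$, it suffices to prove
that
\[
 Y:=\mathbb E\bigl(\psi(X)-1+wX\bigr)\ge0.
\]
The quantity $(1-w)^k-1+kw$ vanishes for $k=0,1$ and is at least $w^2$ for
$k\ge2$. The $d-2$ smallest $y_i$ have mean at most $m<t/d$, so their
product is at most $(t/d)^{d-2}$. Therefore
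\[
 \mathbb P(X\ge2)\ge y_{d-1}y_d\ge\eta(d/t)^{d-2}.
\]
Separating the events $2\le X<d$ and $X=d$ gives
\[
 Y\ge\eta\Bigl[w^2\bigl((d/t)^{d-2}-1\bigr)+dw-1+\chi(w)\Bigr].
\]
Multiply by $t^d$ and use $d^{d-2}-t^{d-2}\ge(d-t)d^{d-3}$. This yields
\[
 t^dY\ge\eta(d-t)\bigl(d^{d-3}+t^{d-1}-\Pi\bigr),
 \qquad\Pi=t\prod_{j=2}^{d-1}|t-j|.
\]
The product $\Pi$ has $d-1$ factors, each at most $d$. If $t\ge d-1$, each
is at most $t$, so $\Pi\le t^{d-1}$. If $t<d-1$, two of the factors have
product at most $1$. These are $t$ and $2-t$ when $t<2$, and
$t-\lfloor t\rfloor$ and $\lfloor t\rfloor+1-t$ otherwise. Then
$\Pi\le d^{d-3}$. In both cases $Y\ge0$.
\end{proof}

\section{Dimension three}\label{app:three}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
The first inequality follows from the main theorem and
Theorem~\ref{thm:blocks}. For the second, put $B=A/t^3$ and
$v=(1+2m)/3$. Then
\begin{align*}
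 g_3=f_3&=Bt(t-1)(t-2m),\\
 U_3'&=Bt(t-v)(t-2v),\\
 U_3''&=B(t-1-m)(t-1)(t+2-2m).
\end{align*}
Subtraction gives
\begin{align*}
 g_3-U_3'&=\tfrac29Bt(1-m)(4m-1),\\
 g_3-U_3''&=B(t-1)(1-m)(2+2m-t),\\
 g_3-U_3&=Bt(t-2m)(1-m)\bigl((1-z)K_3(t)-1\bigr).
\end{align*}
The first difference is positive if $m>1/4$, and the second if $t\le2$. In
the remaining case $z=m/t\le1/8$ and $K_3(t)\ge K_3(2)=5/4$. Then
$(1-z)K_3(t)\ge35/32$, so the third difference is positive.
\end{proof}

\end{document}
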